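# A short proof that random hyperbolic surfaces have large Steklov eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, He and Hong proved that the first Steklov eigenvalue of a Weil–Petersson random hyperbolic surface of large genus, with geodesic boundary of length at most $(1-\delta)\log g$, is bounded below by a universal constant. We give a short proof, consisting of one first-moment estimate and three elementary lemmas. The proof needs fewer hypotheses and gives the optimal constant $2/\pi$.

## 1. Introduction

Let $X$ be a compact, connected, oriented hyperbolic surface with geodesic boundary. Its first nonzero Steklov eigenvalue is
$$
\sigma_1(X)=\min\Big\{\int_X|\nabla f|^2\;:\;\int_{\partial X}f=0,\ \int_{\partial X}f^2=1\Big\},
$$
and the normalized eigenvalue is $\tilde\sigma_1(X)=\sigma_1(X)\,\ell(\partial X)$. We write $\ell$ for length and $|\cdot|$ for area.

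Fix $n\ge1$. For each $g\ge 2$ choose $L=L(g)\in(0,\infty)^n$, and put $B=L_1+\dots+L_n$. Let $\mathbb P$ and $\mathbb E$ refer to the Weil–Petersson probability measure on the moduli space $\mathcal M_{g,n}(L)$ of hyperbolic surfaces of genus $g$ with boundary lengths $L$. All limits are as $g\to\infty$.

### Previous results

The main theorem of Han, He and Hong is the following.

> **Theorem** ([HHH, Theorem 1.2]). There is a universal constant $c>0$ such that, if $B\to\infty$, all $L_i>1$, and $\limsup B/\log g<1$, then $\mathbb P(\tilde\sigma_1\ge cB)\to1$.

Their proof, the only one we know of, allows any $c<\frac{\log 2}{8(2\pi+\log2)}\approx0.012$. It starts from a variant of Jammes's inequality [J] and bounds two isoperimetric constants separately.

- The Jammes constant requires a case analysis and probability estimates for collars and for separating multicurves.
- The Cheeger constant requires the existence and regularity of isoperimetric minimizers, their classification into seven types, a surgery on geodesic arcs, and a further probability estimate.

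The deterministic lower bounds of Perrin [P] and Hassannezhad–Métras–Perrin [HMP] degenerate as $g\to\infty$. Chakradhar, Colbois and Hassannezhad [CCH] bound $\sigma_1$ below in terms of a collar and a Neumann eigenvalue. To apply their bound here, one would still have to control both on a random surface.

### What is new

**Theorem A.** *If $\limsup B/\log g<1$, then $\mathbb P(\sigma_1\ge c)\to1$ for every $c<2/\pi$.*

Since $\tilde\sigma_1=B\sigma_1$, this contains the theorem above, without the hypotheses $B\to\infty$ and $L_i>1$. Taking $n=1$ and $B=\frac12\log g$ also gives [HHH, Theorem 1.1]: there are hyperbolic surfaces with connected geodesic boundary for which $\tilde\sigma_1$ is at least a constant times $\log g$.

The main contribution is the proof, given in Sections 3 and 4. We show that a single event, concerning only closed geodesics, has high probability. On that event the boundary has a wide collar and $X$ satisfies an isoperimetric inequality.

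Two points make the argument short. First, we straighten the boundary of an arbitrary domain directly, so no minimizers are needed. Second, the perimeter of a domain includes its part on $\partial X$, so only closed curves have to be straightened. The extra boundary term this creates is absorbed by a one-dimensional estimate in the collar.

Section 5, which is not needed for Theorem A, extends the range of lengths and shows that $2/\pi$ is optimal.

**Theorem B.** *The conclusion of Theorem A holds whenever $B=o(\sqrt g)$. If also $B\to\infty$, then $\sigma_1\to2/\pi$ in probability.*

## 2. Standard facts about volumes

We quote three general facts about moduli spaces, all of which the original proof also uses. Let $V_{g,n}(x)$ be the volume of $\mathcal M_{g,n}(x)$, let $V_{g,n}=V_{g,n}(0)$, and put
$$S(x)=\frac{\sinh(x/2)}{x/2}\le e^{x/2}.$$

**(F1) Mirzakhani's integration formula** ([M07, Theorem 7.1]; see also [NWX, §2]). Let $\mathcal O$ be the mapping class group orbit of an ordered $k$-tuple of disjoint, pairwise non-isotopic, essential, non-peripheral simple closed curves. For measurable $F\ge0$,
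$$
\mathbb E\sum_{(\gamma_j)\in\mathcal O}F\big(\ell(\gamma_1),\dots,\ell(\gamma_k)\big)\le\frac1{V_{g,n}(L)}\int_{\mathbb R_+^k}F(x)\,V_{\mathcal O}(L,x)\,x_1\cdots x_k\,dx .
$$
Here $V_{\mathcal O}(L,x)$ is the product of the volumes of the moduli spaces of the pieces obtained by cutting along the curves, when $\gamma_j$ has length $x_j$.

**(F2)** ([M13, Lemma 3.2], [NWX, Lemma 22]). There are constants $c_n$ such that
$$
\Big(1-\frac{c_n\sum x_i^2}{g}\Big)\prod_i S(x_i)\le\frac{V_{g,n}(x)}{V_{g,n}}\le\prod_i S(x_i).
$$
The upper bound holds for all $g\geq 0$, and the lower bound for $g\ge1$.

**(F3)** ([M13, Lemma 3.2 and Theorem 3.5]). We have $V_{g,n+4}\le V_{g+1,n+2}$ for all $g,n\ge0$. For fixed $n$,
$$
\frac{V_{g,n+1}}{8\pi^2g\,V_{g,n}}=1+O(1/g),\qquad \frac{V_{g,n}}{V_{g-1,n+2}}=1+O(1/g).
$$

We use (F3) in the following form. For $m\ge1$, let $v_m$ be the volume $V_{g,n}$ with $2g-2+n=m$ and $n\in\{2,3\}$. By the first and last parts of (F3), there is an absolute constant $C$ such that
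$$
V_{g,n}\sim v_{2g-2+n}\ \text{ for fixed }n,\qquad V_{g,n}\le C\,v_{2g-2+n}\ \text{ for all } g \text{ and all } n\ge1. \tag{1}
$$

The two ratio estimates show that $q_m=v_m/((4\pi^2)^m m!)$ satisfies $q_{m+1}/q_m=1+O(1/m)$. Hence $q_m$ grows at most polynomially, and $q_{N-m}/q_N$ is bounded for $1\le m\le N/2$. In that range $\binom Nm\ge (N/m)^m\ge 2^{m-1}N/m$. So, with absolute constants $C$ and $K$,
$$
\frac{v_m\,v_{N-m}}{v_N}=\frac{q_m\,q_{N-m}}{q_N}\binom Nm^{-1}\le\frac{C\,m^K}{2^m N}\qquad(1\le m\le N/2). \tag{2}
$$

From now on $N=2g-2+n$, so that $|X|=2\pi N$. Constants $C$ may change from line to line.

## 3. The probability estimate

A *cut* is a nonempty union $\Gamma$ of disjoint simple closed geodesics in the interior of $X$ that divides $X$ into two subsurfaces $Y$ and $Y'$, with $Y$ on one side of each curve and $Y'$ on the other. The two sides need not be connected. Put $a(\Gamma)=\min(|Y|,|Y'|)$. For $T\ge0$, consider the property
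$$
E(T):\qquad \ell(\Gamma)\ \ge\ T+\frac{a(\Gamma)}{20}\quad\text{for every cut }\Gamma .
$$

The following count is modelled on Mirzakhani's for closed surfaces [M13, §4.5].

**Proposition 1.** *Let $1<s\le2$ and $B=o(\sqrt g)$. For all large $g$ and all $T\ge0$,*
$$\mathbb P\big(E(T)\text{ fails}\big)\le C\,e^{sT}/g,$$
*where $C$ depends only on $n$ and $s$.*

*Proof.* Suppose that a side of $\Gamma$ is disconnected, say $Y=Y_1\sqcup Y_2$. Then $\Gamma=\Gamma_1\sqcup\Gamma_2$, where $\Gamma_j$ is the cut with side $Y_j$. The function $t\mapsto\min(t,|X|-t)$ is subadditive, so $a(\Gamma)\le a(\Gamma_1)+a(\Gamma_2)$. If $\Gamma$ violates $E(T)$, then so does $\Gamma_1$ or $\Gamma_2$. By induction on the number of curves, it suffices to consider cuts with both sides connected.

The topological type of such a cut is determined by:

- the area $2\pi m$ of its smaller side $Y$, where $1\le m\le N/2$ is an integer;
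- its number $k$ of curves;
- the set $I\subset\{1,\dots,n\}$ of components of $\partial X$ that lie in $Y$.

Each cut of type $(m,k,I)$ has $k!$ orderings, all in the same mapping class group orbit. Apply (F1) with $F(x)=e^{-s\sum x_j}$. Use (F2) and (1) to bound the volumes of the two sides from above and $V_{g,n}(L)$ from below. The factors $S(L_i)$ cancel, leaving
$$
\mathbb E\sum_{\Gamma\text{ of type }(m,k,I)}e^{-s\ell(\Gamma)}\ \le\ C\,\frac{v_m v_{N-m}}{v_N}\cdot\frac1{k!}\Big(\int_0^\infty S(x)^2e^{-sx}\,x\,dx\Big)^k .
$$
The integral is at most $(s-1)^{-2}$. Summing over $k$ and $I$ and using (2) gives
$$
\mathbb E\sum_{a(\Gamma)=2\pi m}e^{-s\ell(\Gamma)}\le\frac{C\,m^K}{2^m N},
$$
where the sum is over cuts with connected sides.

A cut violating $E(T)$ contributes at least $e^{-s(T+\pi m/10)}\ge e^{-sT}e^{-\pi m/5}$ to this sum. By Markov's inequality,
$$
\mathbb P\big(E(T)\text{ fails}\big)\le\frac{C\,e^{sT}}{N}\sum_{m\ge1}m^K\Big(\frac{e^{\pi/5}}2\Big)^m .
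$$
The series converges because $\pi/5<\log 2$. ∎

## 4. Three deterministic lemmas

In this section $X$ is any surface in $\mathcal M_{g,n}(L)$, with $g\ge2$. We use the standard fact that disjoint essential simple closed curves have simple geodesic representatives, any two of which are disjoint or equal [Bu, §1.6].

Let $w$ be the largest number such that the normal exponential map embeds $[0,w)\times\partial X$ in $X$. On this *collar* the metric is $dr^2+\cosh^2r\,dt^2$, where $t$ is arc length on $\partial X$.

The first lemma is a classical construction, also used in [HHH].

**Lemma 2.** *There is a cut $\Gamma$, one side of which is a pair of pants $P$ meeting $\partial X$, such that $\ell(\Gamma)\le\ell(P\cap\partial X)+4w$. In particular, $E(T)$ implies $w\ge(T-B)/4$.*

*Proof.* At depth $w$ the collar touches itself. There two normal segments join to form a simple geodesic arc $\tau$ of length $2w$, orthogonal to $\partial X$ at both ends. Such an arc is not homotopic into $\partial X$.

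Let $\eta$ be the union of the one or two boundary components that $\tau$ meets. A regular neighbourhood of $\eta\cup\tau$ is a pair of pants. Its boundary curves other than $\eta$ are essential, and are homotopic to loops that together traverse $\eta$ once and $\tau$ twice. Their geodesic representatives therefore have total length at most $\ell(\eta)+4w$, and together with $\eta$ they bound a pair of pants $P$. Since $X$ is neither a pair of pants nor a one-holed torus, $\Gamma=\partial P\setminus\partial X$ is a cut. ∎

For closed surfaces, Mirzakhani [M13, §4.5] deduced an inequality like the next one from the Adams–Morgan classification of isoperimetric minimizers [AM]. We use instead the classical coning argument and a parity count.

**Lemma 3.** *Suppose $E(0)$ holds. Let $\Omega\subset X$ be a compact subsurface with piecewise smooth boundary and $|\Omega|\le|X|/2$. Then*
$$|\Omega|\le21\,\ell(\partial\Omega),$$
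*where $\partial\Omega$ is the whole boundary of $\Omega$, including its part on $\partial X$.*

*Proof.* Put $p=\ell(\partial\Omega)$. We may assume $|\Omega|>p$. Regard $X$ as a subset of the complete surface obtained by attaching funnels to $\partial X$.

Each component $\gamma$ of $\partial\Omega$ is a simple closed curve. It can be moved to a closed geodesic or to a point by a homotopy whose image has area at most $\ell(\gamma)$, as follows.

- If $\gamma$ is essential, lift it to the corresponding annular cover, with metric $dr^2+\cosh^2r\,dt^2$, and shrink the coordinate $r$ to $0$. The area swept out is at most
$$\int_\gamma|\sinh r|\,|dt|\le\int_\gamma\cosh r\,|dt|\le\ell(\gamma).$$
- If $\gamma$ is contractible, lift it to the hyperbolic plane and do the same in polar coordinates $dr^2+\sinh^2r\,d\theta^2$, centred off the lift. The area swept out is at most
$$\int_\gamma(\cosh r-1)\,|d\theta|\le\int_\gamma\sinh r\,|d\theta|\le\ell(\gamma).$$

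Let $Z$ be the union of the images of these homotopies, and let $G\subset Z$ be the union of the resulting closed geodesics. Then $|Z|\le p$, and $G$ is a union of disjoint simple closed geodesics of $X$ with $\ell(G)\le p$.

Consider a path from $\Omega\setminus Z$ to $X\setminus(\Omega\cup Z)$. Its mod $2$ intersection number with $\partial\Omega$ is $1$. The homotopies avoid its endpoints, so they preserve this number. Hence the path meets $G$.

Let $Y$ be the closure of the union of those components of $X\setminus G$ that meet $\Omega\setminus Z$. By the previous paragraph, $Y$ contains $\Omega\setminus Z$ and is disjoint from $X\setminus(\Omega\cup Z)$. So $Y$ and its complement in $X$ both have area at least $|\Omega|-p>0$. The curves between them form a cut $\Gamma\subset G$, and $E(0)$ gives
$$p\ge\ell(\Gamma)\ge(|\Omega|-p)/20.$$
This is the claimed inequality. ∎

The last lemma combines Cheeger's coarea argument [Ch] with a trace inequality in the collar. For other uses of such trace inequalities in the Steklov problem, see [CCH], where $\int_0^w dr/\cosh r$ is called the resistance of the collar.

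**Lemma 4.** *Suppose $E(0)$ holds, and put $\varepsilon=(\sinh w)^{-1/2}$. Then*
$$
\sqrt{\sigma_1(X)}\ \ge\ \frac{1-5\varepsilon}{\sqrt{\pi/2}+42\varepsilon}.
$$

*Proof.* We may assume $\varepsilon<1/5$. Let $f$ be a first eigenfunction with $\int_X|\nabla f|^2=1$. Subtract a median of $f$ to obtain a function $u$ for which $\{u>0\}$ and $\{u<0\}$ both have area at most $|X|/2$. Put
$$\alpha=\|u\|_{L^2(X)},\qquad\beta=\|u\|_{L^2(\partial X)}.$$
Since $f$ has mean zero on $\partial X$, we have $\beta^2\ge\int_{\partial X}f^2=1/\sigma_1$.

By Sard's theorem, Lemma 3 applies to $\{u\ge\sqrt z\}$ and to $\{u\le-\sqrt z\}$ for almost every $z>0$. Adding the two inequalities gives
$$
|\{u^2\ge z\}|\le21\,\ell(\{u^2=z\})+21\,\ell(\partial X\cap\{u^2\ge z\}).
$$
Integrate in $z$. By the coarea formula and Cauchy–Schwarz,
$$\alpha^2\le21\int_X|\nabla(u^2)|+21\beta^2\le42\alpha+21\beta^2,$$
and therefore
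$$
\alpha\le42+5\beta. \tag{3}
$$

Since $\int_0^\infty d\rho/\cosh\rho=\pi/2$, Cauchy–Schwarz along a normal segment gives, at every point $(r,t)$ of the collar,
$$
|u(0,t)|\le|u(r,t)|+\sqrt{\pi/2}\,\Big(\int_0^w|\nabla u(\rho,t)|^2\cosh\rho\,d\rho\Big)^{1/2}.
$$
Take $L^2$ norms over the collar with respect to the measure $\varepsilon^2\cosh r\,dr\,dt$. As $\varepsilon^2\int_0^w\cosh r\,dr=1$, we obtain
$$
\beta\le\varepsilon\alpha+\sqrt{\pi/2}. \tag{4}
$$
Substituting (3) into (4) gives $(1-5\varepsilon)\beta\le\sqrt{\pi/2}+42\varepsilon$. The lemma follows because $\sqrt{\sigma_1}\ge1/\beta$. ∎

### Proof of Theorem A

Choose $\kappa$ with $\limsup B/\log g<\kappa<1$, and then $s\in(1,2]$ with $s\kappa<1$. By Proposition 1, $E(\kappa\log g)$ holds with probability $1-O(g^{s\kappa-1})$, which tends to $1$. On this event $E(0)$ holds, and Lemma 2 gives
$$w\ge(\kappa\log g-B)/4\to\infty.$$
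Lemma 4 then gives $\sigma_1\ge2/\pi-o(1)$, uniformly on the event. ∎

## 5. Longer boundaries and optimality: proof of Theorem B

Assume $B=o(\sqrt g)$. By Proposition 1, $E(0)$ holds with probability $1-O(1/g)$. By Lemma 4, the lower bound follows once we show that $w\to\infty$ in probability.

**The collar is wide.** We count the pairs of pants in Lemma 2 directly, as in [HHH, §5.1]. Fix $W>0$ and suppose $w\le W$. Then some pair of pants $P$ is bounded by a set $I$ of one or two components of $\partial X$, of total length $b$, and by $k=3-\#I$ interior geodesics, of total length at most $b+4W$.

The complement of $P$ is either connected, of area $2\pi(N-1)$, or has two components, of areas $2\pi m$ and $2\pi(N-1-m)$. The number of topological types is bounded in terms of $n$, both in the first case and for each $m$ in the second. By (2),
$$
v_{N-1}+\sum_{1\le m\le(N-1)/2}v_m\,v_{N-1-m}\le C\,v_{N-1}\le C\,v_N/g .
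$$
Since $V_{0,3}(x)\equiv1$, (F1), (F2) and (1) give
$$
\mathbb P(w\le W)\le\frac Cg\sum_I\ \prod_{i\in I}\frac1{S(L_i)}\int_{x_1+\dots+x_k\le b+4W}\ \prod_{j=1}^k x_jS(x_j)\,dx .
$$
We have $xS(x)\le e^{x/2}\le(1+x)S(x)$. So the product over $I$ is at most $(1+B)^{\#I}e^{-b/2}$, and the integral is at most $2(b+4W)^{k-1}e^{b/2+2W}$. As $\#I+k-1=2$,
$$
\mathbb P(w\le W)\le C(n,W)\,\frac{(1+B)^2}{g}\to0 .
$$

**The upper bound.** Suppose also that $B\to\infty$. The longest boundary component has length $\lambda\ge B/n$. In the coordinate $y=\int_0^r d\rho/\cosh\rho$, its collar is conformal to a flat cylinder of circumference $\lambda$ and height $h=\arctan(\sinh w)$.

The function $(1-y/h)\cos(2\pi t/\lambda)$, extended by zero, has mean zero on $\partial X$. By conformal invariance of the Dirichlet energy, its Rayleigh quotient gives
$$
\sigma_1\le\frac1h+\frac{4\pi^2h}{3\lambda^2}.
$$
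Since $\lambda\to\infty$ and $h\to\pi/2$ in probability, the right side tends to $2/\pi$ in probability. ∎
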